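\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\bV}{\mathbb V}
\newcommand{\bH}{\mathbb H}
\newcommand{\bE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

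\title{On the Sheaves Resolved by Relative BGG Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J10; 53C07; 53C15; 58J60; 58J70}

\begin{abstract}
Consider a parabolic geometry with involutive relative tangent bundle. Under a condition on the torsion, \v Cap, Guo and Wasilewicz described the sheaves resolved by a class of relative BGG sequences in terms of local leaf spaces. We give a description for all relative tractor bundles which needs only flatness of the relative tractor connections, a necessary condition. For regular normal geometries whose Lie algebra has simple complexification, we prove that flatness follows from involutivity alone, except in six explicit families of types. In these families flatness is equivalent to a quadratic equation on the torsion, and every type in the list admits a counterexample. We also determine exactly when the original torsion condition holds. Finally, for every regular geometry with involutive relative tangent bundle, we construct BGG resolutions of the sheaves of tensor fields on local leaf spaces.
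\end{abstract}

\maketitle

\section{Introduction}\label{1}

Bernstein--Gelfand--Gelfand (BGG) sequences are sequences of invariant differential operators on parabolic geometries. They have their origin in the algebraic resolutions of \cite{BGG,Lepowsky} and were constructed for curved geometries in \cite{CSS,CD}. They are resolutions for locally flat geometries, but in general not even complexes. The relative version of the construction, developed in \cite{CS1,CS2} following ideas from the Penrose transform \cite{BE}, produces resolutions for many curved geometries as well.

The relative theory starts from a geometry of type $(G,Q)$ on $M$ and a parabolic subgroup $P$ between $Q$ and $G$. These data determine a distribution $T_\rho M\subset TM$. Each completely reducible representation of $P$ gives a relative tractor bundle, a partial connection on it along $T_\rho M$, and a relative BGG sequence. If $T_\rho M$ is involutive and the relative curvature vanishes, this sequence resolves the sheaf of parallel sections. By \cite{CS2}, that sheaf is locally pulled back from a leaf space $N$ of $T_\rho M$, but it was identified there only for correspondence spaces.

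\v Cap, Guo and Wasilewicz \cite{CGW} went further. They considered natural subbundles $T^i_PM\subset TM$ and the relative tractor bundles built from the quotients $T^i_PM/T^{i+1}_PM$ by tensorial constructions. Their main result \cite[Theorem 3.4 and Corollary 3.5]{CGW} assumes that the torsion satisfies $\tau(T_\rho M,T^i_PM)\subset T^{i+1}_PM$. It states that the parallel sections are then the pullbacks of the corresponding tensor fields on $N$. This covers Legendrean contact structures and path geometries, each for a suitable $P$.

One would like to treat all relative tractor bundles and to assume nothing beyond involutivity. In this article we determine how far this is possible. The starting point is Theorem \ref{thm:descent}. If the relative curvature vanishes, the developments of the leaves form a principal $P/P_+$-bundle over $N$, and every relative BGG sequence resolves the pullback of the sheaf of sections of an associated bundle. The hypothesis is necessary for such a description of the parallel sections.

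Our main result, Theorem \ref{thm:main}, removes this hypothesis for regular normal geometries with $\fg_{\mathbb C}$ simple. Unless the type belongs to one of six explicit families, \emph{involutivity alone} implies that the relative curvature vanishes. All relative BGG sequences are then resolutions of the sheaves just described, whatever the torsion is. In the six families, the relative curvature vanishes if and only if the torsion satisfies a quadratic equation (Theorem \ref{thm:gauss}). The list is sharp: for the split real form of each type in it, we construct a geometry that violates this equation (Theorem \ref{thm:sharp}). In two of the families we show that a relative BGG sequence can even fail to be a complex.

We also settle the scope of the torsion condition of \cite{CGW} for these geometries (Theorem \ref{thm:torsion}). It is automatic if $P$ is of projective or contact projective type. For any other $P$, it holds only on local correspondence spaces. The tensor fields on $N$ can nevertheless be resolved without it. For every regular geometry with involutive $T_\rho M$, Theorem \ref{thm:bott} does this by operators between the usual relative BGG bundles.

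Several ingredients come from earlier work. Theorem \ref{thm:descent} is the classical development argument with parameters; compare the construction of twistor spaces in \cite[Section 2.6]{twistor}. Our method of passing from the harmonic curvature to the full curvature is that of \cite[Section 3]{twistor}, and the weight computations go back to Yamaguchi \cite{Yamaguchi}. The Bott connection was used as input for a BGG construction by Wasilewicz in the setting of Legendrean foliations, see \cite{Was} and \cite[Remark 3.7]{CGW}. The quadratic equation is an analog of the Gauss equation, close in spirit to the extrinsic geometry of Doubrov, Machida and Morimoto \cite{DMM}.

Section \ref{2} collects the background. Section \ref{3} contains the results on leaf spaces, which do not need normality. The classification and the examples are in Section \ref{4}.

\section{Relative curvature and the Bott connection}\label{2}

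\subsection{Nested parabolics}\label{2.1}
Let $\fg$ be a real semisimple Lie algebra with standard parabolic subalgebras $\fq\subsetneq\fp$ such that $\fp$ contains no simple ideal of $\fg$. Let $Q\subset P\subset G$ be corresponding groups and put $P_0=P/P_+$. There are two compatible gradings $\fg=\bigoplus\fp_i=\bigoplus\fq_i$. On tensor spaces, we call the resulting degrees the \emph{$P$-degree} and the \emph{homogeneity}, respectively. We write
\[
\fl=\fp_0,\qquad \fl_\pm=\fl\cap\fq_\pm,\qquad \fn=\fp_-,
\]
so $\fq_-=\fl_-\oplus\fn$ and $\fq_+=\fl_+\oplus\fp_+$. The action of $\fl$ on $\fn$ is faithful.

Let $(p\colon\cG\to M,\omega)$ be a parabolic geometry of type $(G,Q)$ with curvature $\kappa$ and torsion $\tau$. We also view $\kappa$ as a function on $\cG$ with values in $\Lambda^2(\fg/\fq)^*\otimes\fg\cong\Lambda^2\fq_+\otimes\fg$. The geometry is \emph{regular} if $\kappa$ has positive homogeneity. It is \emph{normal} if $\partial^*\kappa=0$, where $\partial^*$ is the Kostant codifferential. Our general reference is \cite{book}.

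For $i\le0$, the space $(\bigoplus_{j\ge i}\fp_j)/\fq$ induces a subbundle $T^i_PM\subset TM$. The \emph{relative tangent bundle} is $T_\rho M=T^0_PM$. It is involutive if and only if $\kappa(\fp,\fp)\subset\fp$, see \cite[Proposition 2.5]{twistor}. \emph{Unless stated otherwise, we assume that $T_\rho M$ is involutive.} A \emph{local leaf space} is a surjective submersion $\psi\colon U\to N$ with connected fibers, defined on an open set $U\subset M$, such that $\ker T\psi=T_\rho M|_U$. For a vector bundle $E\to N$, we denote by $\psi^{-1}\underline E$ the sheaf of those sections of $\psi^*E$ which locally are pullbacks of smooth sections of $E$.

\subsection{Two partial connections}\label{2.2}
A completely reducible representation $\bV$ of $P_0$ induces the \emph{relative tractor bundle} $\cV M=\cG\times_Q\bV$. For $i<0$, the representation $\fp_i$ induces $\cV_iM=T^i_PM/T^{i+1}_PM$. Suppose that $\sigma\in\Gamma(\cV M)$ corresponds to $f\colon\cG\to\bV$ and that $\tilde\xi$ is a lift of $\xi\in T_\rho M$. The \emph{relative tractor connection} is defined by letting $\nabla_\xi\sigma$ correspond to
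\begin{equation}\label{nabla}
df(\tilde\xi)+\omega(\tilde\xi)\cdot f .
\end{equation}
Its curvature is the action of the \emph{relative curvature} $\kappa_\rho$, which is the restriction of $\kappa$ to $\Lambda^2T_\rho M$, taken modulo $\fp_+$. Thus $\kappa_\rho$ has values in $\Lambda^2\fl_+\otimes\fl$.

The two torsion conditions of \cite{CGW} are
\begin{align}
\tau(T_\rho M,T^i_PM)&\subset T^i_PM&&\text{for all }i<0,\tag{F}\label{F}\\
\tau(T_\rho M,T^i_PM)&\subset T^{i+1}_PM&&\text{for all }i<0.\tag{S}\label{S}
\end{align}
By \cite[Theorem 3.4]{CGW}, condition \eqref{F} holds if and only if the $T^i_PM$ descend to a filtration of $TN$ for all local leaf spaces. In this case $T\psi$ identifies $\cV_iM|_U$ with $\psi^*\gr_i(TN)$.

The Bott connection $\nabla^B$ on $TM/T_\rho M$ is induced by the Lie bracket. It is flat, and its parallel sections form the sheaf $\psi^{-1}\underline{TN}$. Under \eqref{F} it induces flat partial connections on the $\cV_iM$, with kernels $\psi^{-1}\underline{\gr_i(TN)}$. Moreover, $\tau(\xi,\cdot)$ then induces an endomorphism $A(\xi)$ of each $\cV_iM$. So $A$ corresponds to a function with values in $\fl_+\otimes\fa$, where
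\[
\fa=\textstyle\bigoplus_{i<0}\mathfrak{gl}(\fp_i)\supset\fl .
\]
By \cite[Theorem 3.3]{CGW}, if $\eta$ represents $\sigma\in\Gamma(\cV_iM)$, then $[\xi,\eta]+\tau(\xi,\eta)$ represents $\nabla_\xi\sigma$. Hence
\begin{equation}\label{bott}
\nabla^B=\nabla-A,
\end{equation}
and \eqref{S} is equivalent to \eqref{F} together with $A=0$.

\subsection{The BGG machinery}\label{2.3}
We recall the construction from \cite[Section 3]{CS2}. The bundles $\Lambda^kT^*_\rho M\otimes\cV M$ are filtered by homogeneity. The Lie algebra homology differential of $\fl_+$ induces bundle maps $\partial_\rho^*$ on them, and the \emph{relative BGG bundles} are the quotients $\mathcal H_k=\ker\partial^*_\rho/\im\partial^*_\rho$. A sequence $d$ of differential operators on $\cV M$-valued relative forms is \emph{compressable} if it preserves the filtration and induces the cohomology differential $\partial_\rho$ of $\fl_-$ on the associated graded.

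By Kostant's Hodge theory \cite{Kostant,CS1}, $\partial_\rho^*\partial_\rho$ is invertible on $\im\partial_\rho^*$. For compressable $d$, a finite Neumann series therefore inverts $\partial^*_\rho d$ on $\Gamma(\im\partial^*_\rho)$. Put $K=(\partial^*_\rho d)^{-1}\partial^*_\rho$. Then $D[\varphi]=[d(\varphi-Kd\varphi)]$, for $\varphi\in\Gamma(\ker\partial_\rho^*)$, defines differential operators $D\colon\Gamma(\mathcal H_k)\to\Gamma(\mathcal H_{k+1})$.

\begin{Lemma}[{compare \cite[Theorem 3.14]{CS2}}]\label{lem:bgg}
Let $d$ be the covariant exterior derivative of a flat partial connection $\nabla'$ on $\cV M$ along $T_\rho M$. If $d$ is compressable, then $(\mathcal H_\bullet,D)$ is a fine resolution of $\ker\nabla'$.
\end{Lemma}
\begin{proof}
The chain map $1-Kd-dK$ is homotopic to the identity. It is a projection onto the subcomplex of all $\varphi$ with $\partial^*_\rho\varphi=0$ and $\partial^*_\rho d\varphi=0$. The map $\varphi\mapsto[\varphi]$ is an isomorphism from this subcomplex onto $(\mathcal H_\bullet,D)$, with inverse $[\varphi]\mapsto\varphi-Kd\varphi$. Now apply the Poincar\'e lemma with parameters to $d$.
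\end{proof}

The \emph{relative BGG sequence} of $\cV M$ is obtained by taking for $d$ the relative twisted exterior derivative of \cite[Section 4]{CS2}. On sections this operator equals $\nabla$. On forms it differs from $d^\nabla$ by the tensorial insertion of $\tau|_{\Lambda^2T_\rho M}$. If $\kappa_\rho=0$, it thus equals $d^\nabla$, and the relative BGG sequence is a fine resolution of $\ker\nabla$, see \cite[Theorem 4.11]{CS2}.

\section{Resolved sheaves on local leaf spaces}\label{3}

\subsection{The bundle of developments}\label{3.1}
Let $L$ be a fiber of a local leaf space. The restriction of $\omega$ to $p^{-1}(L)$ has values in $\fp$. A \emph{development} of $L$ is a smooth map $\delta\colon p^{-1}(L)\to P_0$ such that
\[
\delta(u\cdot q)=\delta(u)q\quad\text{for }q\in Q,\qquad \delta^{-1}d\delta=\omega\bmod\fp_+ .
\]
The group $P_0$ acts from the right on developments by $\delta\cdot b=b^{-1}\delta$.

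\begin{Theorem}\label{thm:descent}
$(1)$ Suppose that $\kappa_\rho=0$, and let $\psi\colon U\to N$ be a local leaf space with simply connected fibers. Then the developments of the fibers form a smooth principal $P_0$-bundle $\cP\to N$. For every relative tractor bundle $\cV M$, there is a natural isomorphism $\cV M|_U\cong\psi^*E$, where $E=\cP\times_{P_0}\bV$. It identifies $\ker\nabla$ with $\psi^{-1}\underline E$. Hence the relative BGG sequence of $\cV M$ is a fine resolution of $\psi^{-1}\underline E$.

$(2)$ Conversely, suppose that each relative tractor bundle is locally isomorphic to a pullback $\psi^*E$ in such a way that $\ker\nabla$ corresponds to $\psi^{-1}\underline E$. Then $\kappa_\rho=0$.
\end{Theorem}
\begin{proof}
(1) Over a fiber $L$, the form $\omega\bmod\fp_+$ extends to a principal connection on $p^{-1}(L)\times_QP_0$, whose curvature is $\kappa_\rho$. The parallel sections are the maps $p(u)\mapsto[u,\delta(u)^{-1}]$, where $\delta$ is a development. Since $L$ is connected and simply connected, each $u\in p^{-1}(L)$ determines a unique development $\Psi(u)$ that maps $u$ to the identity. So $P_0$ acts simply transitively on the developments of $L$, and each of them satisfies
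\begin{equation}\label{Psi}
\Psi(u)=\delta\cdot\delta(u).
\end{equation}

Let $s\colon N'\to\cG$ be a local section of $\psi\circ p$. The developments $\Psi(s(y))$ for $y\in N'$ define a map $\delta^s\colon(\psi\circ p)^{-1}(N')\to P_0$. This map is smooth. Indeed, any point of $\psi^{-1}(y)$ is joined to $p(s(y))$ by a finite chain of Frobenius charts along this fiber, and in each chart parallel transport depends smoothly on the transversal parameters. We use the sections $\Psi\circ s$ to trivialize $\cP$. By \eqref{Psi}, the transition functions are the smooth maps $\delta^s\circ s'$, and $\Psi\colon\cG|_U\to\cP$ is smooth and $Q$-equivariant.

Thus $[u,v]\mapsto[\Psi(u),v]$ defines an isomorphism $\cV M|_U\cong\psi^*E$. By \eqref{Psi}, a point $[\delta,v]\in E$ pulls back to the function $u\mapsto\delta(u)^{-1}v$ on $p^{-1}(L)$. By \eqref{nabla}, these functions are exactly the parallel sections along $L$. This identifies $\ker\nabla$, and the last claim follows from Section \ref{2.3}.

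(2) Pulling back local frames of $E$ gives parallel local frames of $\cV M$, so $\kappa_\rho$ acts trivially on $\bV$. Apply this to the faithful representation $\fn$ of $\fl$.
\end{proof}

\subsection{The relation to the tangent bundle}\label{3.2}
The torsion condition of \cite{CGW} characterizes the case in which $T\psi$ turns $\cP$ into a bundle of frames.

\begin{Corollary}\label{cor:solder}
Assume \eqref{F}. Then $T\psi$ identifies the parallel sections of $\cV_iM$ with $\psi^{-1}\underline{\gr_i(TN)}$, for all $i<0$ and all $\psi$, if and only if \eqref{S} holds. In this case $\kappa_\rho=0$. If $\psi$ has simply connected fibers, then $T\psi$ induces isomorphisms $\cP\times_{P_0}\fp_i\cong\gr_i(TN)$. So $\cP$ is a first order $P_0$-structure on the filtered manifold $N$, and every relative BGG sequence resolves the pullback of the sheaf of sections of a natural bundle of this structure.
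\end{Corollary}
\begin{proof}
Since $\nabla^B$ has parallel local frames, \eqref{bott} shows that $\nabla$ and $\nabla^B$ have the same kernel if and only if $A=0$. In this case $\nabla$ is flat on $\bigoplus\cV_iM$, so $\kappa_\rho=0$ by faithfulness. The isomorphism $\psi^*(\cP\times_{P_0}\fp_i)\cong\cV_iM|_U\cong\psi^*\gr_i(TN)$ maps pullback sections to pullback sections, so it descends to $N$.
\end{proof}

\subsection{Resolutions without torsion conditions}\label{3.3}
By a \emph{tensorial construction} we mean an iteration of duals, direct sums, tensor products, Schur functors and density bundles.

\begin{Theorem}\label{thm:bott}
Consider a regular parabolic geometry with involutive $T_\rho M$, and a local leaf space $\psi\colon U\to N$.

$(1)$ Assume \eqref{F}. Apply a tensorial construction to the bundles $\cV_iM$ and to the bundles $\gr_i(TN)$, obtaining $\cV M$ and $E$. Then there are natural differential operators between the relative BGG bundles of $\cV M$ which, over $U$, form a fine resolution of $\psi^{-1}\underline E$. If \eqref{S} holds, they are the relative BGG operators.

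$(2)$ Without assuming \eqref{F}, apply a tensorial construction to $\bigoplus_i\cV_iM$ and to $TN$, obtaining $\cV M$ and $E$. Then any Weyl structure determines differential operators between the relative BGG bundles of $\cV M$ which, over $U$, form a fine resolution of $\psi^{-1}\underline E$.
\end{Theorem}
\begin{proof}
In case (1), $\nabla^B$ induces a flat partial connection on $\cV M$ with kernel $\psi^{-1}\underline E$. In case (2), the Weyl structure reduces $\cG$ to the Levi subgroup $Q_0$. This gives an isomorphism $TM/T_\rho M\cong\bigoplus_i\cV_iM$ which preserves the filtrations by homogeneity and is the identity on the associated graded. Transporting $\nabla^B$, we again obtain a flat partial connection on $\cV M$ with kernel $\psi^{-1}\underline E$.

By regularity, the Lie bracket of vector fields respects the filtration of $TM$ by homogeneity and induces the bracket of $\fq_-$ on the associated graded. So if $\xi\in\Gamma(T_\rho M)$ has filtration degree $a<0$, then $\nabla^B_\xi$ shifts the filtration by $a$, and its leading term is the action of $\fl_-$ on $\fn$. This property passes to tensorial constructions. The usual formula for the covariant exterior derivative involves only $\nabla^B$ and Lie brackets of sections of $T_\rho M$. Hence this operator is compressable, and Lemma \ref{lem:bgg} applies. Under \eqref{S} we have $\nabla^B=\nabla$ and $\kappa_\rho=0$, which proves the last claim in (1).
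\end{proof}

\section{Regular normal geometries}\label{4}

From now on we assume that $\fg_{\mathbb C}$ is simple and, except in the constructions of Section \ref{4.5}, that the geometry is regular and normal. In Sections \ref{4.1}--\ref{4.3}, all algebraic objects are complexified without change of notation.

\subsection{Harmonic curvature}\label{4.1}
We number the simple roots $\alpha_i$ as in Bourbaki and denote the dual basis by $Z_i$. Let $I$ be the set of crossed nodes of $\fp$ and $\Sigma=I\sqcup J$ that of $\fq$. Let $\lambda=\sum m_i\alpha_i$ be the highest root, and put
\[
r_i=\langle\lambda,\alpha_i^\vee\rangle,\qquad a_{jk}=-\langle\alpha_k,\alpha_j^\vee\rangle,\qquad \ell=\textstyle\sum_{i\in I}m_i .
\]
So $\ell$ is the depth of the $P$-grading. Since the rank is at least two, we have $r_i\le m_i$. Equality holds exactly for the end nodes of $A_n$ and for the first node of $C_n$, $n\geq 2$. We call these nodes \emph{projective}.

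We use Kostant's theorem in the following form, see \cite{Kostant}, \cite[Section 5]{Yamaguchi} and \cite[Section 3.3]{book}. The Laplacian $\square=\partial\partial^*+\partial^*\partial$ acts by a scalar on each $\fq_0$-isotypic component of $\Lambda^2\fq_+\otimes\fg$. Its kernel is a sum of irreducible modules $\bH_{jk}$, each of which is a full isotypic component. Here $j\in\Sigma$, $k\ne j$, and either $k\in\Sigma$ or $k$ is adjacent to $j$. For non-adjacent nodes, $\bH_{jk}=\bH_{kj}$. The module $\bH_{jk}$ is generated by an element of $\fg_{\alpha_j}\wedge\fg_{\alpha_k+a_{jk}\alpha_j}\otimes\fg$ of weight
\begin{equation}\label{mu}
\mu_{jk}=-\lambda+(r_j+1)\alpha_j+(r_k+1)(\alpha_k+a_{jk}\alpha_j).
\end{equation}
The harmonic curvature $\kappa_H$ is the component of $\kappa$ in $\ker\square$. If $\kappa$ has no component in a $\fq_0$-invariant direct summand containing $\bH_{jk}$, then $\kappa_H$ has no component in $\bH_{jk}$.

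The modules are of three kinds. For non-adjacent nodes, we order the indices so that the second case applies whenever possible.
\begin{itemize}
\item \emph{Vertical}: $j,k\notin I$. Then $\bH_{jk}\subset\Lambda^2\fl_+\otimes\fp_{-\ell}$, so involutivity forces this component of $\kappa_H$ to vanish.
\item \emph{Mixed}: $j\in J$ and $k\in I$. Then $\bH_{jk}\subset\fl_+\wedge\fp_+\otimes\fg$, and its $P$-degree is $r_k+1-\ell$.
\item \emph{Horizontal}: all other cases. Then $j\in I$ and $\bH_{jk}\subset\Lambda^2\fp_+\otimes\fg$.
\end{itemize}
We call $\bH_{jk}$ \emph{relevant} if it is not vertical and has positive homogeneity. So $\kappa_H$ has values in the sum of the relevant modules. A relevant horizontal module has non-negative $P$-degree. Indeed, \eqref{mu} and $r_k\le m_k$ show that $\sum_{i\in J}Z_i$ is at most $1$ on it, while its homogeneity is at least $1$.

The next lemma is a case of the results of \cite[Section 3.2]{twistor}. We include the proof because our modules need not be defined over $\R$. Involutivity is not needed here.

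\begin{Lemma}\label{lem:bianchi}
Let $\bE\subset\Lambda^2\fq_+\otimes\fg$ be one of the following spaces:
\begin{itemize}
\item[(i)] the sum of the eigenspaces with positive eigenvalues, or of those with non-negative eigenvalues, of an element $Z=\sum_{i\in I}c_iZ_i$ with all $c_i\ge0$;
\item[(ii)] $\Lambda^2\fp'_+\otimes\fg$, for a parabolic subalgebra $\fp'\supset\fq$.
\end{itemize}
If $\kappa_H$ has values in $\bE$, then so has $\kappa$.
\end{Lemma}
\begin{proof}
Define $(\varphi\diamond\varphi')(X,X',X'')$ as the cyclic sum of $\varphi(\varphi'(X,X'),X'')$. In each case $\bE$ is $\fq$-invariant and $\partial^*(\bE\diamond\bE)\subset\bE$. For (i) this holds since eigenvalues add. For (ii) it holds since $\bE\diamond\bE\subset\Lambda^3\fp'_+\otimes\fg$.

Let $X_a$ and $Y_a$ be dual homogeneous bases of $\fq_-$ and $\fq_+$. The Bianchi identity \cite[Proposition 1.5.9]{book} expresses $\partial\kappa$ as a linear combination of $\sum_aY_a\wedge(\omega^{-1}(X_a)\cdot\kappa)$ and $\kappa\diamond\kappa$. We apply $\partial^*$, using normality and the identity
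\begin{equation}\label{cartan}
\partial^*(Y\wedge\varphi)=-Y\cdot\varphi-Y\wedge\partial^*\varphi .
\end{equation}
For universal constants $c$ and $c'$, this gives
\[
\square\kappa=c\textstyle\sum_aY_a\cdot(\omega^{-1}(X_a)\cdot\kappa)+c'\,\partial^*(\kappa\diamond\kappa).
\]
By regularity, the part of homogeneity $h$ of the right-hand side involves only the components $\kappa_{h'}$ of homogeneity $h'<h$. If these have values in $\bE$, then so has $\square\kappa_h$. Now $\bE$ is the sum of its intersections with the eigenspaces of $\square$, and the harmonic part of $\kappa_h$ lies in $\bE$ by assumption. So $\kappa_h$ has values in $\bE$, and the result follows by induction.
\end{proof}

\subsection{The torsion conditions}\label{4.2}

\begin{Theorem}\label{thm:torsion}
Consider a regular normal geometry with $\fg_{\mathbb C}$ simple and $T_\rho M$ involutive.

$(1)$ Condition \eqref{F} holds if and only if $\kappa_H$ has no component in the mixed modules $\bH_{jk}$ with $r_k+1<\ell$. In particular, it always holds if $\fp$ defines a $|1|$-grading or a contact grading.

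$(2)$ If $I$ consists of a single projective node, then \eqref{S} always holds, for any choice of $Q\subset P$.

$(3)$ For every other $I$, condition \eqref{S} holds if and only if $\kappa(\xi,\cdot)=0$ for all $\xi\in T_\rho M$, that is, if and only if $M$ is locally a correspondence space of a geometry of type $(G,P)$.
\end{Theorem}
\begin{proof}
Conditions \eqref{F} and \eqref{S} say that the component of $\kappa$ in $\fl_+\wedge\fp_+\otimes\fg$ has non-negative and positive $P$-degree, respectively.

(1) Necessity follows, since the mixed module $\bH_{jk}$ has $P$-degree $r_k+1-\ell$. Conversely, if the stated components vanish, then $\kappa_H$ has non-negative $P$-degree. By Lemma \ref{lem:bianchi} the same is true for $\kappa$. For a $|1|$-grading we have $\ell=1$. For a contact grading we have $\ell=2$ and $r_k\ge1$ for all $k\in I$. In both cases there are no such modules.

(2) Let $I=\{i\}$. Every non-vertical module has $i$ as one of its indices. By \eqref{mu}, its $P$-degree is at least $r_i+1-m_i=1$. By Lemma \ref{lem:bianchi}, $\kappa$ has positive $P$-degree.

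(3) Here $\ell>r_k$ for all $k\in I$, so all mixed modules have non-positive $P$-degree. Thus \eqref{S} implies that $\kappa_H$ has values in $\Lambda^2\fp_+\otimes\fg$, and by Lemma \ref{lem:bianchi} so has $\kappa$. The converse is obvious. The equivalence to being locally a correspondence space is \cite[Theorem 1.5.14]{book}.
\end{proof}

\subsection{Involutivity and flatness}\label{4.3}

\begin{Definition}\label{def:exc}
The type $(\fg,\fp,\fq)$ is \emph{exceptional} if, up to an automorphism of the Dynkin diagram, it occurs in the following list.
\begin{center}
\begin{tabular}{lllll}
 & $\fg_{\mathbb C}$ & $I$ & $J$ & range\\ \hline
(E1) & $A_n$ & $\{s\}$ & $\{1\}$ & $3\le s\le n-1$\\
(E2) & $A_n$ & $\{s+1\}$ & $\{s\}$ & $2\le s\le n-2$\\
(E3) & $C_n$ & $\{n\}$ & $\{1\}$ or $\{n-1\}$ & $n\ge3$\\
(E4) & $B_n$, $D_n$ & $\{1\}$ & $\{2\}$ & $n\ge3$, resp.\ $n\ge4$\\
 & $A_3$ & $\{2\}$ & $\{1,3\}$ & \\
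(E5) & $B_n$, $D_n$ & $\{2\}$ & $\{3\}$ & $n\ge4$, resp.\ $n\ge5$\\
 & $D_4$ & $\{2\}$ & $\{3,4\}$ & \\
(E6) & $A_n$ & $\{1,n\}$ & $\{2,n-1\}$ & $n\ge4$
\end{tabular}
\end{center}
\end{Definition}

\begin{Theorem}\label{thm:main}
Suppose that $\fg_{\mathbb C}$ is simple and that $(\fg,\fp,\fq)$ is not exceptional. Then every regular normal geometry of type $(G,Q)$ with involutive $T_\rho M$ satisfies $\kappa_\rho=0$. Hence, for every relative tractor bundle $\cV M$ and every local leaf space $\psi\colon U\to N$ with simply connected fibers, the relative BGG sequence is a fine resolution of $\psi^{-1}\underline E$, where $E=\cP\times_{P_0}\bV$.
\end{Theorem}
\begin{proof}
By Theorem \ref{thm:descent}, we only have to prove that $\kappa_\rho=0$. We use two sufficient criteria.

(a) \emph{Some $Z=\sum_{i\in I}c_iZ_i$ with $c_i\geq0$ is positive on all relevant modules.} By Lemma \ref{lem:bianchi}, $\kappa$ then lies in the positive eigenspaces of $Z$. Since $Z$ acts trivially on $\fl$, this gives $\kappa_\rho=0$.

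(b) \emph{There are no relevant mixed modules, or they all have the same first index $j$ and all neighbors of $j$ lie in $I$.} Let $\fp'$ correspond to $I$, respectively to $I\cup\{j\}$. Then $\kappa_H$, and hence $\kappa$, has values in $\Lambda^2\fp'_+\otimes\fg$. Since $\dim(\fp/\fp')\le1$, we get $\kappa(\fp,\fp)=0$.

Criterion (b) covers rank two, so we assume that the rank is at least three. The height of $\mu_{jk}+\lambda$ is
\[
b_{jk}=r_j+1+(r_k+1)(1+a_{jk}).
\]
The homogeneity of $\bH_{jk}$ is at most $b_{jk}-\sum_{i\in\Sigma}m_i$, with equality if $j,k\in\Sigma$. Put $e_{jk}=b_{jk}-m_j-m_k$. Then a mixed module $\bH_{jk}$ is relevant if and only if
\begin{equation}\label{relevant}
\textstyle\sum_{i\in\Sigma\setminus\{j,k\}}m_i<e_{jk}.
\end{equation}
The following table lists all ordered pairs with $e_{jk}>0$, up to diagram automorphisms, with $e_{jk}$ as a subscript. It is obtained by inserting the $m_i$ and the non-zero $r_i$; compare \cite[Section 5]{Yamaguchi}.
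\begin{center}
\begin{tabular}{llll}
 & $(m_i)$ & $r_i\neq0$ & pairs\\ \hline
$A_n$ & $(1,\dots,1)$ & $r_1=r_n=1$ & $(1,2)_2$, $(2,1)_3$, $(1,n)_2$,\\
 & & & $(1,s)_1$ and $(s,1)_1$ for $3\le s\le n-1$,\\
 & & & $(s,s+1)_1$ for $2\le s\le n-2$\\
$B_n$ & $(1,2,\dots,2)$ & $r_2=1$ & $(1,2)_2$, $(2,1)_1$, $(3,2)_1$ if $n\ge4$, $(3,2)_3$ if $n=3$\\
$C_n$ & $(2,\dots,2,1)$ & $r_1=2$ & $(1,2)_1$, $(2,1)_3$, $(1,n)_1$, $(n,1)_1$, $(n-1,n)_1$\\
$D_n$ & $(1,2,\dots,2,1,1)$ & $r_2=1$ & $(1,2)_2$, $(2,1)_1$, $(3,2)_1$ if $n\ge5$
\end{tabular}
\end{center}
For $F_4$, $E_6$, $E_7$ and $E_8$, we have $e_{jk}\le0$ for all pairs, so (b) applies.

\emph{Case 1: there is a relevant mixed module $\bH_{jk}$ with $k$ projective.} We may assume that $k=1$. Since $Z_1$ is positive on any module having $1$ as an index, (a) applies unless some relevant module does not have this index. Assume that there is such a module. Then $|I|\ge2$, so $|\Sigma|\ge3$, and \eqref{relevant} gives $e_{j1}\ge2$.

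For $C_n$ this forces $j=2$ and $\sum_{i\in\Sigma}m_i\ge5$. But pairs not containing $1$ have $b\le4$, a contradiction.

For $A_n$, the only pairs not containing $1$ with $b\geq4$ are $(n,n-1)$ and $(n-1,n)$. For these, $\mu+\lambda$ equals $3\alpha_n+\alpha_{n-1}$ and $3\alpha_{n-1}+2\alpha_n$, respectively. As $|\Sigma|\geq3$, positive homogeneity requires $\{1,n-1,n\}\subset\Sigma$. If $|\Sigma|=3$, then $J=\{j\}$, with $j=n$ or $j=n-1=2$, and (b) applies. If $|\Sigma|\ge4$, then \eqref{relevant} gives $j=2$ and $\Sigma=\{1,2,n-1,n\}$ with $n\ge4$. The only modules of positive homogeneity are then $\bH_{21}$ and $\bH_{n-1,n}$. On these, $(Z_1,Z_{n-1})$ takes the values $(1,-1)$ and $(-1,2)$. If $n-1\in I$, then (a) applies with $Z=3Z_1+2Z_{n-1}$. Otherwise $I=\{1,n\}$, which is (E6).

\emph{Case 2: all relevant mixed modules $\bH_{jk}$ have non-projective $k$.} If one of them has $e_{jk}=1$, then $\Sigma=\{j,k\}$ by \eqref{relevant}. The pair $(1,2)$ in $C_n$ satisfies (b). By the table, every other such pair gives one of (E1)--(E5).

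The remaining pairs are $(1,2)$ in $A_n$, $B_n$ and $D_n$, the pair $(3,2)$ in $B_3$, and their images under diagram automorphisms. In each of them, $j$ is an end node whose only neighbor is $k\in I$. So (b) applies unless two of these modules are relevant at the same time. By \eqref{relevant}, this happens only for $A_3$ and $D_4$, with $I=\{2\}$ and $J$ consisting of two end nodes. These are the second lines of (E4) and (E5).
\end{proof}

\begin{Remark}\label{rem:cases}
(1) The two examples treated in \cite{CGW} have $\fg=\mathfrak{sl}(n+1,\R)$, $I=\{1\}$, and $J=\{n\}$ or $J=\{2\}$. Theorem \ref{thm:torsion}(2) and Corollary \ref{cor:solder} extend them to arbitrary $J$, and to $\mathfrak{sp}(2n,\R)$ with $I=\{1\}$. By Theorem \ref{thm:torsion}(3), there are no further cases in which \eqref{S} leads beyond correspondence spaces.

(2) For path geometries with $I=\{2\}$ and $J=\{1\}$, the leaf space is the space of paths, and \eqref{S} fails as soon as the mixed component $\bH_{12}$ of the harmonic curvature is non-zero. Theorem \ref{thm:descent} still applies. It also covers the relative tractor bundles which by \cite[Remark 3.9]{CGW} are not reached by tensorial constructions. Theorem \ref{thm:bott}(1) resolves the tensor fields on the space of paths.

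(3) In all exceptional types, $\fp$ defines a $|1|$-grading or a contact grading. So \eqref{F} holds, and the natural resolutions of Theorem \ref{thm:bott}(1) exist even if $\kappa_\rho\neq0$.
\end{Remark}

\subsection{A Gauss equation}\label{4.4}
We return to real Lie algebras. A Cartan involution reversing both gradings defines an inner product on $\fg$ for which $\partial$ and $\partial^*$ are adjoint up to a constant factor, see \cite[Section 3.3.1]{book}. The subalgebra $\fl\subset\fa$ is closed under transposition. Hence its orthogonal complement $\fm$ is its annihilator for the trace form, and $\fa=\fl\oplus\fm$ is a $P_0$-invariant decomposition. Assuming \eqref{F}, we split $A=\beta+\chi$ accordingly. We write $[\chi,\chi]_\fl$ for the relative two-form that sends $(\xi,\eta)$ to the $\fl$-component of $[\chi(\xi),\chi(\eta)]$.

\begin{Theorem}\label{thm:gauss}
Consider a regular normal geometry with involutive $T_\rho M$ that satisfies \eqref{F}, for instance one of exceptional type. Then $\kappa_\rho=0$ if and only if $[\chi,\chi]_\fl=0$. Moreover, if the component of $\kappa_\rho$ in a simple ideal of $\fl$ vanishes, then so does that of $[\chi,\chi]_\fl$.
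\end{Theorem}
\begin{proof}
By \eqref{bott}, flatness of $\nabla^B$ reads $\kappa_\rho-d^\nabla A+[A,A]=0$, where $[A,A](\xi,\eta)=[A(\xi),A(\eta)]$. Since $[\fl,\fm]\subset\fm$, the $\fl$-component of this equation is
\begin{equation}\label{gauss}
\kappa_\rho=d^\nabla\beta-[\beta,\beta]-[\chi,\chi]_\fl .
\end{equation}

Next, take $\varphi\in\fl_-^*\otimes\fl$ and extend it by zero on $\fn$ to a cochain on $\fq_-$. Then $\partial\varphi$ equals $\partial_\rho\varphi$ on $\Lambda^2\fl_-$ and vanishes on $\Lambda^2\fn$. For $\xi\in\fl_-$ and $X\in\fn$, we have $\partial\varphi(\xi,X)=[\varphi(\xi),X]$. Normality says that $\kappa$ is orthogonal to $\partial\varphi$. Since $\chi$ is orthogonal to $\varphi$, we obtain
\begin{equation}\label{normal}
\langle\kappa_\rho,\partial_\rho\varphi\rangle+\langle\beta,\varphi\rangle_\fa=0,
\end{equation}
where the second term is the inner product on $\fl_-^*\otimes\fa$.

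If $\kappa_\rho=0$, then \eqref{normal} gives $\beta=0$, and \eqref{gauss} gives $[\chi,\chi]_\fl=0$. The same argument applies to the components in a simple ideal, since such an ideal is orthogonal to the complementary ideal for both inner products.

Conversely, assume that $[\chi,\chi]_\fl=0$. Suppose that $\beta$ has homogeneity at least $h\ge1$ everywhere; for $h=1$ this is true by regularity. Also by regularity, $d^\nabla$ is compressable. So \eqref{gauss} shows that the component of homogeneity $h$ of $\kappa_\rho$ is $\partial_\rho\beta_h$. Inserting $\varphi=\beta_h$ into \eqref{normal} gives $\|\partial_\rho\beta_h\|^2+\|\beta_h\|_\fa^2=0$. By induction $\beta=0$, and hence $\kappa_\rho=0$.
\end{proof}

\subsection{Examples: the exceptional types}\label{4.5}
Let $\fg$ be split and of exceptional type, and fix a basis of $\fl_-$ consisting of root vectors. We construct geometries from moving frames along a single leaf.

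\begin{Lemma}\label{lem:example}
Let $g$ be a smooth map from a manifold $L$ to the group of grading preserving automorphisms of $\fn$, and put $\theta=g^{-1}dg\in\Omega^1(L,\fa)$. Assume the following.
\begin{itemize}
\item[(i)] We have $\theta=\theta_-+\theta'$, where $\theta_-$ is an $\fl_-$-valued coframe and the values of $\theta'$ have non-negative homogeneity.
\item[(ii)] At some point $o$, the $\fm$-component of $\theta$ is $\xi^1S_1+\xi^2S_2$. Here $\xi^1$ and $\xi^2$ are the components of $\theta_-$ along distinct basis vectors $X_1,X_2\in\fl\cap\fq_{-1}$. Each $S_i\in\fm$ has homogeneity zero and commutes with the root vector $Y_i$ opposite to $X_i$.
\item[(iii)] The elements $S_1$ and $S_2$ have weights $\mu\neq0$ and $-\mu$, and $\tr(S_1S_2)\ne0$.
\end{itemize}
Then there is a regular normal geometry of type $(G,Q)$ with involutive $T_\rho M$ and $\kappa_\rho\ne0$. Moreover, $\kappa_\rho$ has a non-zero component in each simple ideal of $\fl$ on whose Cartan subalgebra $\mu$ is non-zero.
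\end{Lemma}
\begin{proof}
Write $\theta=\theta^\fl+\theta^\fm$. Let $N$ be the simply connected group with Lie algebra $\fn$, and let $\nu$ be its Maurer--Cartan form. On $M=N\times L$, put $\eta=g^{-1}\nu$, so that $d\eta+\frac12[\eta,\eta]=-\theta\wedge\eta$. By (i), the form $\eta+\theta^\fl$ extends to a Cartan connection $\omega$ on $M\times Q$. For $\omega$, the bundle $T_\rho M$ is tangent to the factor $L$. Along $M\times\{e\}$, the Maurer--Cartan equation for $\theta$ gives
\[
\kappa=-\theta^\fm\wedge\eta-[\theta^\fm,\theta^\fm]_\fl .
\]
So $\omega$ is regular by (i).

At a point $u\in M\times\{e\}$ over $o$, the component $\kappa_1(u)$ of homogeneity one is a linear combination of the elements $Y_i\wedge S_i$, where we view $S_i$ as an element of $\fp_+\otimes\fn$. By (ii), $Y_i\cdot S_i=0$. Also $\partial^*S_i$ lies in $\fl$, and its Killing pairing with $H\in\fl$ is $\pm\tr(S_iH)=0$. Thus \eqref{cartan} gives $\partial^*\kappa_1(u)=0$.

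By \cite[Proposition 3.1.10 and Theorem 3.1.13]{book}, there is a regular normal Cartan connection $\tilde\omega$ such that $\Phi=\tilde\omega-\omega$ has positive homogeneity, and its curvature satisfies $\tilde\kappa_1=\kappa_1+\partial\Phi_1$. At $u$ we get $\partial^*\partial\Phi_1=0$, hence $\partial\Phi_1=0$ and $\tilde\kappa_1(u)=\kappa_1(u)$.

The relative tangent bundle of $\tilde\omega$ is involutive. In (E1)--(E5) it agrees with that of $\omega$, since $\fl_-\subset\fq_{-1}$. In (E6), the only modules of positive homogeneity are $\bH_{21}$ and $\bH_{n-1,n}$, and both have $P$-degree zero. By Lemma \ref{lem:bianchi}, $\tilde\kappa$ then has non-negative $P$-degree, so $\tilde\kappa(\fp,\fp)\subset\fp$.

We can thus apply Theorem \ref{thm:gauss} to $\tilde\omega$. At $u$, the lowest homogeneous part of $[\chi,\chi]_\fl(X_1,X_2)$ is the $\fl$-component of $[S_1,S_2]$. For $H$ in the Cartan subalgebra, $\tr([S_1,S_2]H)=\mu(H)\tr(S_1S_2)$. By (iii), this proves both claims.
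\end{proof}

\begin{Theorem}\label{thm:sharp}
For the split real form of each exceptional type, there is a regular normal geometry with involutive $T_\rho M$ and $\kappa_\rho\neq0$. So the description of parallel sections in Theorem \ref{thm:descent} fails for this geometry. In types {\rm(E1)} and {\rm(E2)} with $G=\mathrm{SL}(n+1,\R)$, the geometry can be chosen so that some relative BGG sequence is not a complex.
\end{Theorem}
\begin{proof}
We construct $g$ as in Lemma \ref{lem:example}. In each case the weight $\mu$ will be neither zero nor a root of $\fl$, which ensures that $S_i\in\fm$. In (E1)--(E5), $L$ is a neighborhood of $o=0$ in the abelian algebra $V=\fl_-$. We have $\dim V\ge2$, and we use a basis $e_i=X_i$ of $V$ with coordinates $x_i$.

\emph{Types} (E1)--(E3). Let $W=S^q(\R e_0\oplus V)\otimes\R^t$. Here $q=1$ and $t\ge2$ in (E1) and (E2), while $q=2$ and $t=1$ in (E3). The algebra $\fl$ is the image of $\mathfrak{gl}(\R e_0\oplus V)\oplus\mathfrak{gl}(t,\R)$ in $\mathfrak{gl}(W)$, and $\fn$ is $W$ or $W^*$. Replacing $g$ by its inverse transpose, it suffices to treat $W$. We identify $S^q(\R e_0\oplus V)$ with $\bigoplus_{k\le q}S^kV$ in such a way that $V$ acts by truncated multiplication. Let $\delta_1=\delta_2=1$ if $t=1$, and let $\delta_1=E_{21}$ and $\delta_2=E_{12}$ be elementary matrices if $t\ge2$. Put
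\[
f(x)=\sum_{k\le q}\frac{x^k}{k!}\otimes\id+\frac{x_1^{q+1}\,e_2^q\otimes\delta_1+x_2^{q+1}\,e_1^q\otimes\delta_2}{(q+1)!},\qquad g(x)(w\otimes v)=(\partial_wf)(x)\,v,
\]
where $\partial_w$ is the constant coefficient differential operator defined by $w\in\bigoplus_{k\le q}S^kV$. Then $g(0)=\id$, and $g$ preserves $S^qV\otimes\R^t$. For $X\in V$, we get $\theta(X)(w\otimes v)=Xw\otimes v$ if $w$ has degree less than $q$, while $\theta(X)$ preserves $S^qV\otimes\R^t$. So (i) holds with $\theta_-=dx$. At $0$, we have $\theta'=dx_1\,S_1+dx_2\,S_2$, where
\[
S_1=\tfrac1{q!}\,e_2^q\,(\partial/\partial e_1)^q\otimes\delta_1,\qquad S_2=\tfrac1{q!}\,e_1^q\,(\partial/\partial e_2)^q\otimes\delta_2 .
\]
Since $Y_i$ acts as a multiple of $e_0\,\partial/\partial e_i$, conditions (ii) and (iii) hold.

In (E1) and (E2), $\mu$ is non-zero on the Cartan subalgebra of the ideal $\mathfrak{sl}(t,\R)$, so $\kappa_\rho$ has a non-zero component in this ideal. Take this ideal as $\bV$. Since $\fl_+$ is abelian and acts trivially on $\bV$, we have $\partial^*_\rho=0$. So the relative BGG operators are the relative twisted exterior derivatives. If $\nabla\sigma$ vanishes at $x$, then $DD\sigma(x)=\kappa_\rho\cdot\sigma(x)$. This is non-zero for suitable $x$ and $\sigma$.

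\emph{Type} (E4). Here $\fn=W=\R e_+\oplus V\oplus\R e_-$ and $\fl=\mathfrak{co}(W)$. An element $X\in V$ acts by $e_+\mapsto X$, $X'\mapsto\langle X,X'\rangle e_-$ and $e_-\mapsto0$. We take $e_1$ and $e_2$ to be null, with $\langle e_1,e_2\rangle=1$, and orthogonal to the other basis vectors. Put
\[
\phi(x)=\tfrac12\langle x,x\rangle-\tfrac13(x_1^3+x_2^3),\qquad f(x)=e_++x+\phi(x)e_- .
\]
Write the Hessian of $\phi$ as $\langle(1+C(x))\,\cdot\,,\cdot\,\rangle$, and let $R=(1+C)^{-1/2}$. Define $g$ by $ge_+=f$, $gX=df(RX)$ for $X\in V$, and $ge_-=e_-$. Differentiating, we find $\theta=R^{-1}dx+R^{-1}dR$. The first summand has values in $\fl_-=V$ and the second in $\mathfrak{gl}(V)$, so (i) holds. At $0$, the second summand is $-\frac12dC=dx_1\,S_1+dx_2\,S_2$. Here $S_1e_1=e_2$ and $S_2e_2=e_1$, and the $S_i$ vanish on all other basis vectors. Since $Y_1$ maps $e_1$ to $\R e_+$, maps $e_-$ to $\R e_2$, and kills the other basis vectors, we get $Y_1S_1=S_1Y_1=0$. The same holds for $Y_2$ and $S_2$, so (ii) and (iii) are satisfied.

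\emph{Type} (E5). Here $\fn$ is a Heisenberg algebra with $\fp_{-1}=\R^2\otimes W\cong W\oplus W^*$, where $W$ is as in (E4), and $\fl=\mathfrak{gl}(2,\R)\oplus\mathfrak{so}(W)$. The inclusion $\mathrm{GL}(W)\subset\mathrm{Sp}(W\oplus W^*)$ is compatible with the action of $\mathfrak{so}(W)$ and with homogeneities. So the map $g$ from (E4) again has the required properties.

\emph{Type} (E6). Here $\fn$ is a Heisenberg algebra with $\fp_{-1}=W\oplus W^*$, and $\fl=\mathfrak{gl}(W)\oplus\R$. Put $k=n-2$, and take dual bases $e_0,\dots,e_k$ of $W$ and $f^0,\dots,f^k$ of $W^*$ such that $\fq\cap\mathfrak{gl}(W)$ is the stabilizer of the lines $[e_0]$ and $[f^k]$. The functions $x_1^3/(6x_0)$ on $W$ and $y_1^3/(6y_k)$ on $W^*$ are homogeneous of degree two. The graphs of their differentials are Lagrangean cones $\Lambda$ and $\Lambda'$, which are tangent to $W$ at $e_0$ and to $W^*$ at $f^k$, respectively.

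Let $L$ be a small neighborhood of $o=([e_0],[f^k])$ in the set of those pairs $([a],[b])\in\mathbb P\Lambda\times\mathbb P\Lambda'$ for which $a$ and $b$ are symplectically orthogonal. This is a manifold of dimension $2k-1=\dim\fl_-$. Choose a smooth family $g$ of symplectic maps with $g(o)=\id$, which send $W$, $W^*$, $[e_0]$ and $[f^k]$ to $T_a\Lambda$, $T_b\Lambda'$, $[a]$ and $[b]$. To obtain it, take a basis of $T_a\Lambda$ adapted to the flag $[a]\subset T_a\Lambda\cap b^\perp$, together with the dual basis of $T_b\Lambda'$.

The $\fm$-component of $\theta$ consists of its off-diagonal blocks, which lie in $S^2W^*$ and $S^2W$. Since $ge_0$ stays in $\Lambda$, the first block annihilates $e_0$. Likewise, the second annihilates $f^k$. So the values of both blocks have non-negative homogeneity. If $\theta_-(\xi)=0$, then $\theta(\xi)$ preserves $[e_0]$ and $[f^k]$, and hence $\xi=0$. This proves (i).

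At $o$, the two blocks are the derivatives of the Hessians of the two functions, namely $dx_1\,(f^1)^2$ and $dy_1\,e_1^2$. Up to sign, $dx_1$ and $dy_1$ are the components of $\theta_-$ along $X_1=e_1\otimes f^0$ and $X_2=e_k\otimes f^1$. The opposite root vectors $e_0\otimes f^1$ and $e_1\otimes f^k$ annihilate $(f^1)^2$ and $e_1^2$, respectively. So (ii) and (iii) hold, which completes the proof.
\end{proof}

\begin{Remark}\label{rem:end}
(1) The geometries of type (E4) are the causal structures studied by Makhmali \cite{Makhmali}. Their leaves are projective hypersurfaces. In the example above, the lowest homogeneous part of $\chi$ is a multiple of the Fubini cubic form.

(2) For (E3)--(E6), we have shown that the relative tractor connections need not be flat. We have not decided whether the relative BGG sequences of these examples fail to be complexes. We have also not treated sharpness for non-split real forms, or the classification when $\fg_{\mathbb C}$ is not simple. The results of Section \ref{3} hold for all semisimple $\fg$.
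\end{Remark}

\end{document}
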